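\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial_z\partial_{\bar z}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title[Eigenvalue density by averaging over one entry]{Interior eigenvalue
density of perturbed bi-diagonal matrices by averaging over one entry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Sj\"ostrand and Vogel on the average
density of the interior eigenvalues of a bi-diagonal Toeplitz matrix with a
small Gaussian perturbation. Solving the characteristic equation for one corner
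entry gives an exact formula for the density. The argument also yields a
smaller remainder under a weaker hypothesis.
\vskip.4cm
\par\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Sj\"ostrand et Vogel sur la
densit\'e moyenne des valeurs propres int\'erieures d'une matrice de Toeplitz
bidiagonale avec une petite perturbation gaussienne. En r\'esolvant
l'\'equation caract\'eristique par rapport \`a un seul coefficient, on obtient
une formule exacte pour la densit\'e, ainsi qu'un reste plus petit sous une
hypoth\`ese plus faible.
\end{abstract}
\maketitle

\section{Introduction and main result}

A very small random perturbation can move the eigenvalues of a non-normal
matrix a long way. A basic example is the $N\times N$ Toeplitz matrix
\[
P=\begin{pmatrix}0&a&&\\ b&0&\ddots&\\ &\ddots&\ddots&a\\ &&b&0\end{pmatrix},
\qquad a,b\in\C,\quad |b|<|a|,
\]
whose symbol $p(\theta)=a\e^{i\theta}+b\e^{-i\theta}$ traces an ellipse with
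foci $\pm2\sqrt{ab}$. Let
\[
P_\delta=P+\delta Q,\qquad Q=(q_{j,k})_{1\le j,k\le N},
\]
where the $q_{j,k}$ are independent with law $\pi^{-1}\e^{-|q|^2}L(dq)$, and
$L$ is Lebesgue measure on $\C$. The spectrum of $P$ lies on the focal segment.
J.~Sj\"ostrand and M.~Vogel showed in \cite{SV16} that, for suitable small
$\delta$, most eigenvalues of $P_\delta$ lie near the ellipse. In \cite{SV17}
they determined the average density of those that stay inside it. The purpose
of this note is to give a simple proof of the second result.

Let $\zeta_\pm(z)$ be the roots of $a\zeta^2-z\zeta+b=0$, ordered so that
$|\zeta_+|\le|\zeta_-|$. For $r>|b/a|^{1/2}$, let $\Sigma_r$ be the convex hull
of the ellipse $\{a\zeta+b/\zeta;\ |\zeta|=r\}$. For $z\in\mathring\Sigma_1$, put
\begin{equation}\label{defK}
K(z)=\sum_{k=0}^\infty
\left|\frac{\zeta_-^{k+1}-\zeta_+^{k+1}}{a(\zeta_--\zeta_+)}\right|^2.
\end{equation}
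The quotients are polynomials in $z$, so they make sense also at the foci.
The two small parameters of the problem are
\[
\eps(r)=\frac{Nr^{N-1}}{\delta}(1-r)^2,\qquad
\eta(r)=\frac{\delta N}{(1-r)^2}.
\]

\begin{theo}\label{thm}
Fix $C\ge1$ and let $r_1=|b/a|^{1/2}+1/C$. There exist $c>0$ and $N_0$ with the
following property. Assume that $N\ge N_0$, $\delta\ge\e^{-N/C}$ and
\begin{equation}\label{hyp}
r_1\le r_0\le1-\frac1N,\qquad \eps(r_0)+\eta(r_0)\le c.
\end{equation}
Then, for all $\varphi\in\mathcal C_0(\mathring\Sigma_{r_0})$, and with
eigenvalues counted with multiplicity,
\begin{equation}\label{main1}
\E\Big[\sum_{\lambda\in\sigma(P_\delta)}\varphi(\lambda)\Big]
=\int\varphi(z)\xi(z)\,L(dz)+\langle\mu_N,\varphi\rangle .
\end{equation}
Here $\mu_N$ is a positive measure of mass at most $N\e^{-N^2}$, the function
$\xi$ is continuous, and
\begin{equation}\label{main2}
\xi(z)=\frac2\pi\,\dd\ln K(z)\,\Big(1+\mO\big(\eps(r)^2+\eta(r)\big)\Big),
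\qquad r=\max(|\zeta_-(z)|,r_1).
\end{equation}
The function $\dd\ln K$ is smooth and strictly positive. In fact, writing
$z=aw+b\bar w$ with $|w|<1$, we have
\begin{equation}\label{main3}
\dd\ln K(z)=\frac{|a|^2+|b|^2-2\operatorname{Re}(a\bar b w^2)}
{(|a|^2-|b|^2)^2\,(1-|w|^2)^2}.
\end{equation}
All constants depend only on $a$, $b$ and $C$.
\end{theo}

This contains Theorem 1.1 of \cite{SV17}. That theorem concerns the elliptic
annulus $r_1<|\zeta_-|<r_0-1/N$, which is empty if $r_0<r_1$ or $|a|=|b|$. It
assumes $\eps(r_0)+\delta N^3\ll1$, and its relative remainder is
$\mO(\eps(|\zeta_-|)+\delta N^3)$. Since $\eta(r)\le\delta N^3$ for
$r\le1-1/N$, hypothesis \eqref{hyp} is weaker and the remainder in
\eqref{main2} is smaller. The focal segment is also covered, as is the Jordan
block $b=0$, which was studied in \cite{SVJ}.

The proof in \cite{SV17} integrates over the hypersurface
$\{(z,Q);\ z\in\sigma(P_\delta)\}$. It describes this set as the graph of an
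implicit function in an orthonormal frame of $\C^{N^2}$ that moves with $z$.
Much of the work lies in controlling the frame and the resulting Jacobian. We
use instead that $\det(P_\delta-z)$ is an affine function of the corner entry
$q_{N,1}$. The characteristic equation then reads $q_{N,1}=f(z)$, where $f$ is
an explicit holomorphic function built from the other entries. A change of
variables in the plane gives the density as the expectation of
$\pi^{-1}|f'|^2\e^{-|f|^2}$, and $f$ is Gaussian up to a small error.

Let us indicate where the ingredients come from. The Schur complement in
Section \ref{corner} is, up to normalization, the effective Hamiltonian of the
Grushin problem used in \cite{SV16,SV17,SVJ}, which follows \cite{SZ}; we derive
it directly. Solving for coefficients and changing variables is a known way to
compute the density of zeros of random polynomials, see for instance
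\cite{GKZ}. It is analogous to spectral averaging for self-adjoint operators
\cite{SW}. Lemma \ref{gauss} is the usual computation behind the
Edelman--Kostlan formula \cite{EK,HKPV}. The closed form of $K$ is a case of the
classical Poisson kernel for Chebyshev polynomials of the second kind (see
\cite[(2.1)]{Sz}), and we obtain it by the Yule--Walker calculation of the
variance of an autoregressive sequence.

A.~Basak and O.~Zeitouni \cite{BZ}, and later C.~Bordenave, M.~Capitaine and
F.~Chapon \cite{BCC}, have identified the limit of the point process of
interior eigenvalues for general banded Toeplitz matrices and more general
noise. Their theorems give weak convergence on fixed compact sets. They do not
give a pointwise estimate such as \eqref{main2}, which is uniform in regions
approaching the ellipse. A different exact formula for Gaussian perturbations
of a fixed matrix, involving an integral over eigenvectors, is due to
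Y.~Fyodorov \cite{Fy}.

\section{The symbol and the function $K$}\label{symbol}

From now on $a=1$. To reduce to this case, divide $P_\delta$ by $a$ and use the
invariance of the law of $Q$ under multiplication by a phase. This replaces
$(b,z,\delta)$ by $(b/a,z/a,\delta/|a|)$. It preserves $\zeta_\pm$, $w$ and the
measure $\dd\ln K\,L(dz)$, and it multiplies $\eps$ and $\eta$ by constants.

Since $\zeta_+\zeta_-=b$, we have $|\zeta_+|\le|b|^{1/2}\le|\zeta_-|$. If
$z=\zeta+b/\zeta$, then $z\pm2\sqrt b=(\zeta\pm\sqrt b)^2/\zeta$, so
\[
|z-2\sqrt b|+|z+2\sqrt b|=2\big(|\zeta|+|b|/|\zeta|\big).
\]
The right hand side increases with $|\zeta|\ge|b|^{1/2}$. Hence
$\Sigma_\rho=\{z;\ |\zeta_-(z)|\le\rho\}$ for $\rho>|b|^{1/2}$.

For $z\in\mathring\Sigma_1$ we write
\[
r=\max(|\zeta_-(z)|,r_1),\qquad F=\frac1{1-r},\qquad
\eps=\eps(r),\qquad\eta=\eta(r).
\]
Let $\Omega=\mathring\Sigma_{r_0}$, so that $r\le r_0$ in $\Omega$. The function
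$\eta(\cdot)$ is increasing. The function $\eps(\cdot)$ increases up to
$1-2/(N+1)$, and between that point and $1-1/N$ its factor $(1-r)^2$ varies by
at most a factor $4$. Thus $\eps\le4\eps(r_0)$ in $\Omega$, and the hypotheses
give
\begin{equation}\label{small}
1\le F\le N,\quad \eps=\frac{Nr^{N-1}}{\delta F^2}\ll1,\quad
\eta=\delta NF^2\ll1,\quad \e^{-N}=\mO(\delta)
\end{equation}
there. The notation $\ll1$ means as small as we wish, by the choice of $c$.

Define polynomials $h_k(z)$ by
\begin{equation}\label{rec}
h_{-1}=0,\qquad h_0=1,\qquad h_{k+1}+bh_{k-1}=zh_k\quad(k\ge0).
\end{equation}
Then $h_k=(\zeta_-^{k+1}-\zeta_+^{k+1})/(\zeta_--\zeta_+)$ and
$K=\sum_{k\ge0}|h_k|^2$. A prime will denote $\partial_z$. In
$\mathring\Sigma_1$ we have
\begin{equation}\label{hk}
h_k=\mO(r^k),\qquad h_k'=\mO\big((k+1)r^k\big).
\end{equation}
Indeed, where $|\zeta_-|\ge r_1$ we have $|\zeta_--\zeta_+|\ge1/C$ and
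$\zeta_\pm'=\zeta_\pm/(\zeta_\pm-\zeta_\mp)=\mO(1)$, so \eqref{hk} follows from
the formula for $h_k$. It extends to $\Sigma_{r_1}$ by the maximum principle.

The real linear bijection $w\mapsto z=w+b\bar w$ maps the unit circle onto
$\partial\Sigma_1$, and therefore the open unit disc onto $\mathring\Sigma_1$.

\begin{prop}\label{closed}
For $z=w+b\bar w$ with $|w|<1$,
\begin{equation}\label{Kclosed}
\frac1K=(1-|b|^2)(1-|w|^2),\qquad
\dd\ln K=K^2\big(1+|b|^2-2\operatorname{Re}(\bar bw^2)\big).
\end{equation}
In particular, $\dd\ln K$ is smooth, strictly positive and $\asymp K^2$.
\end{prop}

\begin{proof}
Let $\gamma=\sum_{k\ge0}h_{k+1}\bar h_k$. Multiplying the recurrence by
$\bar h_k$ and summing gives $\gamma+b\bar\gamma=zK$, so $\gamma=wK$. Now write
the recurrence as $h_{k+1}-wh_k=b(\bar wh_k-h_{k-1})$ and sum the squared
moduli over $k\ge0$. This gives
\[
K-1-|w|^2K=|b|^2(K-|w|^2K),
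\]
which is the first identity. Since $w=(z-b\bar z)/(1-|b|^2)$, it follows that
\[
\partial_{\bar z}(K^{-1})=b\bar w-w,\qquad
\dd(K^{-1})=-\frac{1+|b|^2}{1-|b|^2}.
\]
Hence $K^{-2}\dd\ln K=|w-b\bar w|^2+(1+|b|^2)(1-|w|^2)$, which is the second
identity. This quantity lies between $(1-|b|)^2$ and $(1+|b|)^2$.
\end{proof}

Undoing the normalization $a=1$ in \eqref{Kclosed} gives \eqref{main3}. Next we
compare $K$ with its partial sum $K_N=\sum_{k=0}^{N-1}|h_k|^2$.

\begin{prop}\label{sizes}
Uniformly in $\Omega$,
\begin{gather}
K\asymp K_N\asymp F,\qquad\partial_zK_N=\mO(F^2),\qquad\dd K_N=\mO(F^3),
\label{KN}\\
\dd\ln K_N=\dd\ln K+\mO(\eps^2F^2).\label{KNK}
\end{gather}
\end{prop}

\begin{proof}
Let $D_0=1$, $D_1=\partial_z$ and $D_2=\dd$. By \eqref{hk},
$D_j|h_k|^2=\mO((k+1)^jr^{2k})$. Summing over $k$ and using $F\le N$, we get
\[
D_jK=\mO(F^{j+1}),\qquad D_j(K-K_N)=\mO(N^jr^{2N}F)=\mO(\eps^2F^{j+1}).
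\]
The last step holds because
$(N/F)^jr^{2N}\le(Nr^N/F)^2\le(\eps\delta F)^2\le\eps^2$. Taking $\ell^2$ norms
in $h_k-\zeta_+h_{k-1}=\zeta_-^k$ gives $4K\ge(1-|\zeta_-|^2)^{-1}\asymp F$.
This proves \eqref{KN}. Inserting these estimates in
$\dd\ln K=D_2K/K-|D_1K|^2/K^2$, and in the same identity for $K_N$, gives
\eqref{KNK}.
\end{proof}

\section{Solving for the corner entry}\label{corner}

Put $q=q_{N,1}$, and let $Q_0$ be the matrix $Q$ with this entry replaced by
$0$. Thus $q$ and $Q_0$ are independent. The operator norm of $Q_0$ satisfies
\begin{equation}\label{norm}
\Prob[\|Q_0\|>t]\le9^{4N}\e^{-t^2/4}\le\e^{9N-t^2/4},\qquad t>0.
\end{equation}
This is the standard net bound, cf.\ \cite[Section 4.4]{Ve}. The unit sphere of
$\C^N$ has a $1/4$-net with at most $9^{2N}$ points, and
$\|Q_0\|\le2\max|(Q_0x|y)|$ over $x,y$ in the net. Each $(Q_0x|y)$ is a centred
complex Gaussian variable of variance at most $1$, so a union bound gives
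\eqref{norm}. In particular, for $N\ge4$, the events
\[
H=\{\|Q_0\|\le8\sqrt N\}\ \subset\ G=\{\|Q_0\|\le4N\}
\]
satisfy
\begin{equation}\label{events}
\Prob[H^c]\le\e^{-7N},\qquad\Prob[G^c]\le\e^{-N^2}.
\end{equation}

Introduce the row vector $u=(h_{N-1},\dots,h_0)$, the column vector
$v=(h_0,\dots,h_{N-1})^{\mathrm t}$ and the Gaussian polynomial
\[
f_0(z)=\frac{h_N(z)}\delta-u(z)Q_0v(z).
\]

\begin{prop}\label{schur}
On $G$, the eigenvalues of $P_\delta$ in $\Omega$ are, with multiplicity, the
solutions of $f(z)=q$. Here $f=f_0+R$ is a rational function of $(z,Q_0)$
without poles for $z\in\Omega$, $\|Q_0\|\le4N$, and
\begin{equation}\label{R}
R=\mO(\delta F^2\|Q_0\|^2),\qquad R'=\mO(\delta F^3\|Q_0\|^2).
\end{equation}
\end{prop}

\begin{proof}
Let $e_1,\dots,e_N$ be the canonical basis. By \eqref{rec},
\[
(P-z)v=-h_Ne_N,\qquad u(P-z)=-h_Ne_1^{\mathrm t}.
\]
In $P_\delta-z$, replace the first column by the combination of all columns
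with coefficients $v$. Then replace the last row by the combination of all rows
with coefficients $u$. Since $v_1=u_N=1$, the determinant is unchanged, so
\begin{equation}\label{block}
\det(P_\delta-z)=\det\begin{pmatrix}\delta x&T\\ \delta(q-f_0)&\delta y\end{pmatrix}.
\end{equation}
Here $x$ is $Q_0v$ without its last entry, $y$ is $uQ_0$ without its first
entry, and $T$ is $P_\delta-z$ without its last row and first column.

If $S$ denotes the lower shift on $\C^{N-1}$, then
\[
T=1-zS+bS^2+\delta W=(1-\zeta_-S)(1-\zeta_+S)+\delta W,
\]
where $W$ is a submatrix of $Q_0$. The product on the right has an inverse of
norm at most $(1-|\zeta_-|)^{-1}(1-|b|^{1/2})^{-1}=\mO(F)$. On $G$ we have
$\delta\|W\|F\le4\eta\ll1$, so $T$ is invertible and $\|T^{-1}\|=\mO(F)$. Taking
the Schur complement in \eqref{block}, we find
\[
\det(P_\delta-z)=\pm\,\delta\,(q-f_0-R)\det T,\qquad R=\delta\,yT^{-1}x.
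\]

By \eqref{KN}, $|u|^2=|v|^2=K_N=\mO(F)$ and
$|u'|^2=|v'|^2=\dd K_N=\mO(F^3)$. Thus $x$ and $y$ are $\mO(F^{1/2}\|Q_0\|)$,
while $x'$ and $y'$ are $\mO(F^{3/2}\|Q_0\|)$. Together with
$(T^{-1})'=T^{-1}ST^{-1}=\mO(F^2)$, this gives \eqref{R}.
\end{proof}

\begin{prop}\label{formula}
Formula \eqref{main1} holds with a positive measure $\mu_N$ of mass at most
$N\e^{-N^2}$ and with the continuous function
\begin{equation}\label{xi}
\xi(z)=\frac1\pi\,\E\big[\one_G\,|f'(z)|^2\,\e^{-|f(z)|^2}\big],\qquad z\in\Omega.
\end{equation}
\end{prop}

\begin{proof}
Define
$\langle\mu_N,\varphi\rangle=\E[\one_{G^c}\sum_{\lambda\in\sigma(P_\delta)}\varphi(\lambda)]$.
This measure has mass $N\Prob[G^c]\le N\e^{-N^2}$.

Now fix $Q_0$ with $\|Q_0\|\le4N$ and average over $q$. The holomorphic map
$f:\Omega\to\C$ has real Jacobian $|f'|^2$. Its critical values form a countable
set, so for almost every $q$ all solutions of $f(z)=q$ are simple. The change of
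variables formula for maps that need not be injective (the area formula) gives
\[
\int_\C\ \sum_{z\in\Omega,\ f(z)=q}\varphi(z)\ \e^{-|q|^2}\,\frac{L(dq)}\pi
=\int_\Omega\varphi(z)\,|f'(z)|^2\,\e^{-|f(z)|^2}\,\frac{L(dz)}\pi .
\]
Integrating over $Q_0$ yields \eqref{main1} and \eqref{xi}. The functions $f$
and $f'$ are jointly continuous in $(z,Q_0)$, and $Q_0$ ranges over a compact
set. This justifies the use of Fubini's theorem and shows that $\xi$ is
continuous.
\end{proof}

\section{The average density}

We first evaluate \eqref{xi} with $f_0$ in place of $f$ and without the cut-off.
The same calculation with a wider Gaussian weight will control the error made
in this replacement.

\begin{lemma}\label{gauss}
Uniformly in $\Omega$,
\begin{align}
\E\big[|f_0'|^2\e^{-|f_0|^2}\big]&=2\,\dd\ln K_N+\mO(\eps^2F^2),\label{g1}\\
\E\big[(|f_0'|^2+F^2)\e^{-|f_0|^2/2}\big]&=\mO(F^2),\label{g2}\\
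\E\big[|f_0'|^4\big]&=\mO(F^8).\label{g3}
\end{align}
\end{lemma}

\begin{proof}
For $s\in\{1,2\}$, let $X=f_0-\sqrt s\,q$. Its mean is $m=h_N/\delta$, and $X-m$
is a linear combination of the $q_{j,k}$ with holomorphic coefficients. The
squared moduli of these coefficients add up to $V=K_N^2+s-1$. Therefore $X$ has
variance $V$, its derivative $X'=f_0'$ has variance $\dd V$, and
$\E[(X'-m')\overline{(X-m)}]=\partial_zV$. By \eqref{small}, \eqref{hk} and
\eqref{KN},
\begin{equation}\label{mV}
\begin{gathered}
m=\mO(\eps F),\qquad m'=\mO(\eps F^2),\\
V\asymp F^2,\qquad\partial_zV=\mO(F^3),\qquad\dd V=\mO(F^4).
\end{gathered}
\end{equation}
As $f_0'$ is Gaussian, \eqref{g3} follows.

Fix $z$. The complex Gaussian variable $Y=X'-X\,\partial_z\ln V$ is uncorrelated
with $X$, hence independent of it, and
\[
\E|Y|^2=V\,\dd\ln V+|m'-m\,\partial_z\ln V|^2 .
\]
For $A\ge0$, consider the measure $B\mapsto\E[(|X'|^2+A)\one_B(X)]$ on $\C$. We
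compute its density at $\tau\in\C$ in two ways, by conditioning on $Q_0$ and by
conditioning on $X$:
\[
\frac1{\pi s}\E\big[(|f_0'|^2+A)\e^{-|\tau-f_0|^2/s}\big]
=\frac{\e^{-|\tau-m|^2/V}}{\pi V}\big(\E|Y+\tau\,\partial_z\ln V|^2+A\big).
\]
Both sides are continuous in $\tau$, so we may put $\tau=0$:
\[
\frac1s\E\big[(|f_0'|^2+A)\e^{-|f_0|^2/s}\big]
=\e^{-|m|^2/V}\Big(\dd\ln V+\frac{|m'-m\,\partial_z\ln V|^2+A}{V}\Big).
\]
By \eqref{mV}, we have $|m|^2/V=\mO(\eps^2)$ and $\dd\ln V=\mO(F^2)$, and the
right hand side equals $\dd\ln V+\mO(\eps^2F^2+AF^{-2})$. The choice $s=1$,
$A=0$ gives \eqref{g1}, and the choice $s=2$, $A=F^2$ gives \eqref{g2}.
\end{proof}

It remains to compare
\[
\Phi=|f'|^2\e^{-|f|^2}\qquad\text{with}\qquad\Phi_0=|f_0'|^2\e^{-|f_0|^2}
\]
at a fixed point $z\in\Omega$. By \eqref{xi},
\begin{equation}\label{split}
\pi\xi-\E[\Phi_0]
=\E[\one_H(\Phi-\Phi_0)]+\E[\one_{G\setminus H}\Phi]-\E[\one_{H^c}\Phi_0].
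\end{equation}

On $H$, \eqref{R} shows that the points $(f,f'/F)$ and $(f_0,f_0'/F)$ of $\C^2$
are at distance $\mO(\delta NF^2)=\mO(\eta)\le1$. On the ball of radius $1$ around
any point $(\alpha_0,\beta_0)$, the gradient of the function
$(\alpha,\beta)\mapsto|\beta|^2\e^{-|\alpha|^2}$ is
$\mO(1)(1+|\beta_0|^2)\e^{-|\alpha_0|^2/2}$. The mean value theorem thus gives
\[
|\Phi-\Phi_0|\le\mO(\eta)\,(|f_0'|^2+F^2)\,\e^{-|f_0|^2/2}\qquad\text{on }H.
\]
By \eqref{g2}, the first term on the right of \eqref{split} is $\mO(\eta F^2)$.

On $G$, \eqref{R} gives $R'=\mO(\eta NF)=\mO(N^2)$. By the Cauchy--Schwarz
inequality, \eqref{g3} and \eqref{events}, the other two terms are therefore
bounded by
\[
\mO(1)\,\E\big[\one_{H^c}(|f_0'|^2+N^4)\big]=\mO(N^4\e^{-7N/2})
=\mO(\delta)=\mO(\eta F^2),
\]
where we used \eqref{small}.

Combining these bounds with \eqref{g1} and \eqref{KNK}, we obtain
\[
\pi\xi=2\,\dd\ln K+\mO\big((\eps^2+\eta)F^2\big).
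\]
By Propositions \ref{closed} and \ref{sizes}, $\dd\ln K\asymp K^2\asymp F^2$.
This gives \eqref{main2} and completes the proof of Theorem \ref{thm}.\qed

\end{document}
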